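\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\td}{\operatorname{td}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\wts}{\textsc{Weighted Tree Search}}

\title{A Short Proof that Treedepth is NP-Hard\\ on Planar Graphs of Maximum Degree 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kühn recently proved that computing the treedepth of a planar graph of maximum degree~3 is \NP-hard under polynomial-time Turing reductions.
We give a short proof of this theorem.
Our graph consists of copies of a single wall, and its analysis rests on the fact that a few vertex deletions cannot hit every column of that wall.
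In an appendix, which the short proof does not use, we strengthen the theorem to \NP-completeness under Karp reductions.
\end{abstract}

\subsection*{AI Disclosure}
This paper was written by Claude, an AI system, which also worked out the arguments that are not attributed to others.

\section{Introduction}
The \emph{treedepth} of a graph is the number of rounds needed to delete all its vertices, if each round deletes one vertex from every connected component.
It is one of the basic parameters in the theory of sparse graphs~\cite{sparsity}.

Computing treedepth takes linear time on trees~\cite{schaffer}.
It is \NP-hard in general~\cite{pothen}, and also on bipartite graphs~\cite{rankings} and on chordal graphs~\cite{chordal}.
Schirrmacher, Siebertz and Vigny~\cite{conjecture} conjectured hardness for planar graphs and for graphs of bounded degree.
The vertex-weighted problem was known to be hard in both settings~\cite{chordal,dirks} when Kühn settled the conjectures as follows.

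\begin{theorem}[Kühn~\cite{kuehn}]\label{thm:main}
Deciding whether $\td(G)\le k$, given an integer $k$ and a planar graph $G$ of maximum degree~3, is \NP-hard under polynomial-time Turing reductions.
Hence this problem has no polynomial-time algorithm unless $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

We give a simpler proof.
We keep the outline of Kühn's reduction, whose original idea he credits to Claude Opus 5.5.
It starts from \wts{} and replaces each vertex of the tree by a wall (a \emph{backbone}) carrying many subgraphs of large treedepth (\emph{anchors}).
Edge weights become parallel connections, and the oracle supplies the treedepth of a wall.
The distinction between one and several surviving backbones, which ends our proof, is also from~\cite{kuehn}.

Most of the work in~\cite{kuehn} goes into an inductive lower bound that restores the shape of the graph after every deletion.
This takes a terminal-preserving minor model of a smaller wall in a damaged wall, a more general family of graphs, a potential function on that family, and case analyses for both the minor and the potential.
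It also takes a second gadget, the double wall, for which an optimal first deletion is known.
Two changes make all of this unnecessary.
\begin{itemize}
\item We never repair the graph.
We follow an optimal deletion strategy for a fixed number of steps and then find an untouched anchor by counting.
Each wall has more columns than there are steps, so its untouched rows stay connected throughout.
\item We allow the upper and lower bounds to differ by one, which is harmless when all weights are even.
A plain wall then serves as an anchor.
\end{itemize}
The argument with rows and columns is the classical one for the treewidth of grids, see~\cite{diestel,seymourthomas}.
Our lower bound can be read as a strategy for the robber in the search game for treedepth~\cite{lifo}.
Bonnet, Neuen and Sokołowski~\cite{bns} use cliques in a role similar to that of the backbones and anchors.

Kühn left open whether the oracle can be avoided.
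A separate argument in Appendix~\ref{sec:karp} shows that it can.

\begin{theorem}\label{thm:karp}
The problem in Theorem~\ref{thm:main} is \NP-complete under Karp reductions.
\end{theorem}

Section~\ref{sec:definitions} collects the definitions, Section~\ref{sec:construction} builds the graph, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} closes with two questions.

\section{Definitions and Simple Observations}\label{sec:definitions}
We write $[n]=\{1,\dots,n\}$ and identify a vertex set with the subgraph it induces.

The \emph{wall} $W_n$ has vertex set $[n]\times[2n]$, all edges $(i,j)(i,j+1)$, and those edges $(i,j)(i+1,j)$ for which $i+j$ is even.
Its $n$ \emph{rows} are the disjoint paths $\{i\}\times[2n]$, and its $n$ \emph{columns} are the disjoint paths $[n]\times\{2k-1,2k\}$.
The wall is planar and has maximum degree at most~3.
The vertex $(i,1)$ is the \emph{terminal} of row $i$.
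Terminals lie on the outer face and have degree at most~2.

\begin{observation}\label{obs:main}
Let a graph $H$ contain a copy of $W_n$, and let $X\subseteq V(H)$ with $|X|<n$.
Then some row of this wall avoids $X$, and all such rows lie in the same component of $H-X$.
\end{observation}
\begin{proof}
Some row and some column avoid $X$, and that column meets every row.
\end{proof}

We call this component the \emph{main component} of the wall in $H-X$.
It can only shrink when $X$ grows, since a row avoiding the larger set also avoids the smaller one.

A \emph{link} between two disjoint walls is an edge joining a terminal of one to a terminal of the other.
Its \emph{track} is the path formed by the two rows it joins.
If the track avoids $X$, then the two walls have the same main component.
We never use a terminal for two links, so distinct tracks are disjoint.

\paragraph*{Treedepth}
The empty graph has treedepth $0$, and the treedepth of a disconnected graph is the maximum over its components.
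A nonempty connected graph $H$ has $\td(H)=1+\min_{x\in V(H)}\td(H-x)$.
We use two standard consequences~\cite{sparsity}: treedepth is monotone under taking subgraphs, and $\td(H)\le |X|+\td(H-X)$ for all $X\subseteq V(H)$.

\paragraph*{Weighted Tree Search}
Let $T$ be a tree with positive integer edge weights $c$, and let $c(T)$ be their sum.
The \emph{search cost} $f(S)$ of a subtree $S$ is $0$ if $S$ is a single vertex, and otherwise
\begin{equation}\label{eq:f}
f(S)=\min_{e\in E(S)}\bigl(c(e)+\max\{f(S_1),f(S_2)\}\bigr),
\end{equation}
where $S_1,S_2$ are the components of $S-e$.
Thus $f(T)$ is a sum of weights of distinct edges, and in particular $f(T)\le c(T)$.
Scaling all weights scales $f$ by the same factor.
Given $T$, $c$ and an integer $K$, the \wts{} problem asks whether $f(T)\le K$.
As in~\cite{kuehn}, the following is the only hardness result needed.

\begin{theorem}[Cicalese, Jacobs, Laber and Valentim~\cite{cicalese}]\label{thm:wts}
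\wts{} is \NP-hard under Karp reductions, even if the weights are written in unary.
\end{theorem}

\section{Construction}\label{sec:construction}
Let $(T,c)$ be a weighted tree with at least one edge.
Put $h:=c(T)$ and $W:=W_{2h}$.
We build a connected graph $G$ from disjoint copies of $W$.
\begin{enumerate}
\item For each vertex $v$ of $T$, take a copy $B_v$ of $W$, the \emph{backbone} of $v$.
\item For each edge $e=uv$ of $T$, add $c(e)$ links between $B_u$ and $B_v$.
We call their tracks the \emph{tracks of $e$}.
\item For each vertex $v$ of $T$, take $h$ further copies of $W$ and join each to $B_v$ by one link.
Such a copy, together with the row of $B_v$ it is linked to, is an \emph{anchor of $v$}.
\end{enumerate}
A wall receives at most $c(T)+h=2h$ links, so there are enough terminals, and $G$ has maximum degree~3.
The anchors and the tracks of the edges of $T$ are connected and pairwise disjoint.

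To draw $G$ in the plane, first draw $T$ with each edge $e$ replaced by $c(e)$ parallel edges and with $h$ new leaves at each vertex.
Then replace every vertex by a small disc containing a wall, and attach the incoming edges to distinct terminals in their cyclic order.

The graph consists of $(h+1)|V(T)|$ walls with $8h^2$ vertices each.
For unary weights it can therefore be built in polynomial time.

\section{Hardness Proof}\label{sec:proof}
The next two lemmas determine $\td(G)$ up to one.

\begin{lemma}\label{lem:upper}
$\td(G)\le f(T)+h+\td(W)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\td(G)\ge f(T)+h+\td(W)-1$.
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance of \wts{} with unary weights and at least one edge.
Double $K$ and all weights.
This preserves the answer and makes $K$ and $f(T)$ even.
Build $W$ and $G$, which are planar and have maximum degree~3.
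Find $\td(W)$ by binary search with the oracle, and then ask whether
\[
\td(G)\le K+h+\td(W).
\]
If $f(T)\le K$, the answer is yes by Lemma~\ref{lem:upper}.
Otherwise $f(T)\ge K+2$, and the answer is no by Lemma~\ref{lem:lower}.
Theorem~\ref{thm:wts} completes the proof.
\end{proof}

For the upper bound, we cut the links in the order given by an optimal search.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For a subtree $S$ of $T$, let $G_S$ be induced by the backbones and anchors of the vertices of $S$.
We show $\td(G_S)\le f(S)+h+\td(W)$ by induction on $|V(S)|$.
If $S$ is a single vertex, delete one end of each of the $h$ links in $G_S$.
Every remaining component is a subgraph of $W$, as required.
Otherwise, let $e$ attain the minimum in~\eqref{eq:f}, and delete one end of each of its $c(e)$ links.
Every remaining component lies in $G_{S_1}$ or $G_{S_2}$, so
\[
\td(G_S)\le c(e)+\max\{f(S_1),f(S_2)\}+h+\td(W)=f(S)+h+\td(W).\qedhere
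\]
\end{proof}

For the lower bound, we delete vertices optimally.
Whenever all tracks of an edge have been hit, we continue on the side with the larger search cost.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $t:=f(T)+h-1$.
We grow a set $X\subseteq V(G)$, one vertex at a time, until $|X|=t$.
Since $t<2h$, every backbone has a main component in $G-X$ throughout, by Observation~\ref{obs:main}.
Along with $X$ we maintain a subtree $S$ of $T$ with the following properties.
\begin{enumerate}
\item[(a)] Every edge of $S$ has a track avoiding $X$.
Hence the backbones $B_v$ with $v\in V(S)$ all have the same main component $C$.
\item[(b)] $\td(C)\le\td(G)-|X|$.
\item[(c)] At least $f(T)-f(S)$ vertices of $X$ lie on tracks of edges in $E(T)\setminus E(S)$.
\end{enumerate}
These hold for $X=\emptyset$ and $S=T$.

In each step, add to $X$ a vertex $x$ of $C$ with $\td(C-x)=\td(C)-1$.
For every $v\in V(S)$ the new main component of $B_v$ lies in $C-x$, which preserves~(b).
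As $x$ lies on at most one track, (a) now fails for at most one edge $e$ of $S$.
If there is such an edge, replace $S$ by a component of $S-e$ of maximum search cost.
This restores~(a), and by~\eqref{eq:f} it lowers $f(S)$ by at most $c(e)$.
Since $X$ meets all $c(e)$ tracks of $e$, and $e$ has just left $S$, property~(c) is preserved too.

When $|X|=t$, some anchor of a vertex $v\in V(S)$ avoids $X$.
Indeed, if $S$ has at least two vertices, then they have at least $2h>t$ disjoint anchors.
If $S$ is a single vertex, then $f(S)=0$, and (c) leaves at most $t-f(T)=h-1$ vertices of $X$ for its $h$ anchors.

This anchor is connected and contains a row of $B_v$, so it lies in $C$.
It also contains a copy of $W$.
By~(b) we get $\td(W)\le\td(C)\le\td(G)-t$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The proof of Theorem~\ref{thm:main} uses no estimate of the treedepth of a wall, and Appendix~\ref{sec:karp} needs only a crude one.
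In particular, we leave the following question from~\cite{kuehn} unanswered.

\begin{question}
Can $\td(W_n)$ be computed in time $n^{\mathcal O(1)}$?
\end{question}

Our graphs contain large walls and thus have large treewidth.
The argument depends on this, so it says nothing about the next question.

\begin{question}
Is treedepth \NP-hard on some class of planar graphs of bounded treewidth?
\end{question}

\appendix
\section{Removing the Oracle}\label{sec:karp}
The oracle was needed only to find the treedepth of the anchors.
Since we may scale the weights, it suffices to know this value up to an additive constant.

\begin{lemma}\label{lem:anchor}
Given $k$, one can compute in time $k^{\mathcal O(1)}$ an integer $u\ge k$ and a connected planar graph $Z$ of maximum degree~3, with a vertex of degree at most~2, such that $u-168\le\td(Z)\le u$.
\end{lemma}

We use the bound $\td(W_n)\le 8n$, which even holds for the $n\times 2n$ grid.
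To see this, delete the at most $4n$ vertices $(i,j)$ with $i=\lceil n/2\rceil$ or $j\in\{n,n+1\}$.
Each remaining component fits into the $\lfloor n/2\rfloor\times2\lfloor n/2\rfloor$ grid, and induction applies.

\begin{proof}[Proof of Theorem~\ref{thm:karp}]
The problem is in \NP, as the vertices deleted in each round form a certificate.
For hardness, multiply $K$ and all weights by $170$, and apply Lemma~\ref{lem:anchor} with $k=16h\ge\td(W)$.
In step~3 of the construction, use copies of $Z$ in place of $W$.
Attach each copy at a vertex of degree at most~2, drawn on its outer face.
The proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower} use nothing about these copies except that they are connected and have the stated treedepth.
They now give
\[
f(T)+h+\td(Z)-1\le\td(G)\le f(T)+h+\max\{\td(W),\td(Z)\}.
\]
Hence $f(T)-169\le\td(G)-h-u\le f(T)$.
As $f(T)$ and $K$ are multiples of $170$, we have $f(T)\le K$ if and only if $\td(G)\le K+h+u$.
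\end{proof}

The rest of the appendix proves Lemma~\ref{lem:anchor}.

\paragraph*{The graphs}
Let $u_0:=168$ and $w_0:=3$.
For $j\ge1$ let
\[
w_j:=\lfloor u_{j-1}/56\rfloor\qquad\text{and}\qquad u_j:=u_{j-1}+4w_j.
\]
All $w_j$ are at least $3$.
We have $w_1=3$, and for $j\ge2$ we have $w_j\le u_{j-2}/56+w_{j-1}/14<w_{j-1}+1+w_{j-1}/14$.
It follows that
\begin{equation}\label{eq:growth}
2w_j<3w_{j-1}\qquad\text{for all } j\ge1.
\end{equation}

We define connected graphs $Z_j$, each with a distinguished copy of $W_{7w_j}$ called its \emph{top wall}.
The graph $Z_0$ consists of its top wall alone.
For $j\ge1$, the graph $Z_j$ consists of a new top wall and three \emph{legs}.
For each leg take three copies $Q_1,Q_2,Q_3$ of $Z_{j-1}$.
Add $w_j$ links between the new top wall and the top wall of $Q_1$, another $w_j$ between the top walls of $Q_1$ and $Q_2$, and another $w_j$ between those of $Q_2$ and $Q_3$.
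The leg consists of $Q_1,Q_2,Q_3$ and the $w_j$ rows of the new top wall that are linked to $Q_1$.

A row of the top wall of $Z_j$ is \emph{spare} if no link of $Z_j$ uses it.
There are at least $4w_j$ spare rows, and the next level needs at most $2w_{j+1}<3w_j$ of them.
So $Z_j$ is well defined and has maximum degree~3.
Let the three legs use three consecutive blocks of rows.
By induction and the drawing argument of Section~\ref{sec:construction}, $Z_j$ then has a plane drawing with the terminals of all spare rows on the outer face.
These terminals have degree at most~2.

We output $Z:=Z_j$ and $u:=u_j$ for the least $j$ with $u_j\ge k$.
Consecutive terms of the sequence $(u_j)$ have ratio between $29/28$ and $15/14$, so $j=\mathcal O(\log k)$ and $u_j=\mathcal O(k)$.
The graph $Z_j$ consists of at most $10^j$ walls with $\mathcal O(k^2)$ vertices each, so it can be built in polynomial time.

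\paragraph*{The upper bound}
We show $\td(Z_j)\le u_j$ by induction, starting from $\td(W_{21})\le168$.
For $j\ge1$, cut the links from the top wall to two of the legs by $2w_j$ deletions.
Each remaining component lies in a chain formed by the top wall and the copies $Q_1,Q_2,Q_3$ of one leg.
Cut this chain in the middle by $w_j$ deletions, and cut each half by $w_j$ more.
Each component now lies in a copy of $Z_{j-1}$ or in the top wall, which has treedepth at most $56w_j\le u_{j-1}$.
Thus $\td(Z_j)\le4w_j+u_{j-1}=u_j$.

\paragraph*{The lower bound}
Put $a_j:=u_j-168$.
The \emph{interior} $I$ of $Z_j$ is the set of vertices outside its spare rows.
The case $X=\emptyset$ of the following claim finishes the proof of Lemma~\ref{lem:anchor}.

\begin{claim}
If $X\subseteq V(Z_j)$ and $|X|<3w_j$, then the main component of the top wall in $Z_j-X$ has treedepth at least $a_j-|X\cap I|$.
\end{claim}

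\begin{proof}
We use induction on $j$.
As $a_0=0$, we may assume $j\ge1$.
Write $w:=w_j$.

For a fixed copy of $W_n$ in a fixed graph, let $C(X)$ be its main component after deleting $X$, and let $\Phi(X):=\td(C(X))+|X|$.
A \emph{step} adds to $X$ a vertex of $C(X)$ whose deletion lowers the treedepth of $C(X)$.
It is allowed if $|X|+1<n$.
Steps never increase $\Phi$, so we may take steps before bounding $\Phi$ from below.

\smallskip\noindent\emph{Inside a leg.}
Define $C_L$ and $\Phi_L$ in this way within a leg $L$, for the top wall of its copy $Q_2$.
We show that
\begin{equation}\label{eq:leg}
\Phi_L(Y)\ge a_{j-1}+2w\qquad\text{for all } Y\subseteq L \text{ with } |Y|<w.
\end{equation}
Let $I_i$ be the interior of $Q_i$ as a copy of $Z_{j-1}$.
Call $Q_i$ \emph{reachable} if $i=2$ or some track between $Q_i$ and $Q_2$ avoids $Y$.
Take steps until some reachable $Q_i$ satisfies $|Y\setminus I_i|\ge2w$.

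This condition fails initially.
As long as it fails, $Y$ misses one of the $2w$ tracks from $Q_2$ to $Q_1$ and $Q_3$, because they are disjoint from $I_2$.
So two copies are reachable, and $Y$ has at most $2w-1$ vertices outside the interior of either one.
This has two consequences.
First, $|Y|+1<4w<7w_{j-1}$ by~\eqref{eq:growth}, so the next step is allowed and the process terminates.
Second, each of the three copies contains at most $2w-1$ vertices of $Y$, since it is disjoint from one of the two interiors.

When the process stops with the copy $Q_i$, we therefore have $|Y\cap Q_i|\le2w<3w_{j-1}$.
By induction, the main component of the top wall of $Q_i$ in $Q_i-Y$ has treedepth at least $a_{j-1}-|Y\cap I_i|$.
It lies in $C_L(Y)$ because $Q_i$ is reachable.
Hence $\Phi_L(Y)\ge a_{j-1}+|Y\setminus I_i|\ge a_{j-1}+2w$, proving~\eqref{eq:leg}.

\smallskip\noindent\emph{Choosing a leg.}
Now define $C$ and $\Phi$ for the top wall of $Z_j$.
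Let $p<3w$ be the initial value of $|X\setminus I|$.
The claim says that $\Phi(X)\ge a_j+p$.
The three legs are disjoint subsets of $I$.
Call a leg \emph{light} if it contains fewer than $w$ vertices of $X$.
Take steps until some light leg $L$ satisfies $|X\setminus L|\ge2w+p$.

Initially some leg is light.
Suppose that $L$ is light but $|X\setminus L|<2w+p$.
Then a second leg is light, since at least $p$ vertices of $X$ lie outside all legs.
So some leg is still light after the next step.
Moreover $|X|+1<3w+p<7w$, so this step is allowed and the process terminates.

When it stops with the leg $L$, put $Y:=X\cap L$.
As $|Y|<w$, some track between $Q_2$ and $Q_1$ avoids $X$, and so does some track between $Q_1$ and the top wall of $Z_j$.
Hence $C_L(Y)\subseteq C(X)$, and~\eqref{eq:leg} gives
\[
\Phi(X)\ge\Phi_L(Y)+|X\setminus L|\ge a_{j-1}+4w+p=a_j+p.\qedhere
\]
\end{proof}

\end{document}
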